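\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title{The threshold for near-boundary rigidity of Neumann eigenfunctions on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a Neumann eigenfunction with eigenvalue $\mu>0$ on a bounded convex planar domain $\Om$, and suppose that $|u|$ is maximal at an interior point $p$. We prove that if $\sqrt\mu\,\dist(p,\partial\Om)\le2.14$, then $\Om$ is a rectangle and $u$ is a one-dimensional cosine. Deng, Jiang and Yang proved this with the constant $\pi/\sqrt3\approx1.81$. In the opposite direction, we construct a nonrectangular convex domain on which the maximum modulus is attained only in the interior, at scaled distance less than $2.78$ from the boundary. The optimal threshold therefore lies in $[2.14,2.78)$, and it is not the value $\pi$ suggested by the square. As a consequence of the new constant, third Neumann eigenfunctions on all bounded convex planar domains attain their maximum modulus only on the boundary, apart from one explicit family on rectangles. In dimension three there is no positive threshold.
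\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded convex domain, with no smoothness assumption. A Neumann eigenfunction with eigenvalue $\mu$ is a nonzero real function $u\in H^1(\Om)$ such that
\begin{equation}\label{eq:weak}
\int_\Om\nabla u\cdot\nabla\varphi=\mu\int_\Om u\varphi,\qquad\varphi\in H^1(\Om).
\end{equation}
We list the eigenvalues with multiplicity as $0=\mu_1(\Om)<\mu_2(\Om)\le\mu_3(\Om)\le\cdots$, and we write $r_\Om$ for the inradius.

The hot spots conjecture of Rauch \cite{Rauch} concerns the location of the extrema of second eigenfunctions. It fails for some planar domains with holes \cite{BW} and for some convex domains of high dimension \cite{dDP}. It was verified for doubly symmetric convex domains \cite{JN}, lip domains \cite{AB} and triangles \cite{JM}. In 2026 OpenAI \cite{OAI} excluded interior critical points on smooth simply connected planar domains. Ba\~nuelos \cite{Ban} deduced the strict conjecture on simply connected Lipschitz domains. Interior critical points were excluded on such domains by Deng, Jiang, Yang and Zou \cite{DJYZ}, and on simply connected H\"older domains by Li \cite{Li}. These results concern $\mu_2$ only.

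For arbitrary eigenvalues, Deng, Jiang and Yang \cite{DJY} discovered that an interior maximum-modulus point $p$ with $\sqrt\mu\,\dist(p,\partial\Om)\le\pi/\sqrt3$ forces $\Om$ to be a rectangle and $u$ to be a cosine. They noted that the disk rules out the constant $j_{1,1}\approx3.83$, and they left the best constant open. Our first theorem enlarges the range of rigidity.

\begin{theorem}\label{thm:rigidity}
Let $u$ be a Neumann eigenfunction with eigenvalue $\mu>0$ on a bounded convex domain $\Om\subset\R^2$, and let $M=\max_{\cl\Om}|u|$. Assume that $|u(p)|=M$ at a point $p\in\Om$ with
\begin{equation}\label{eq:threshold}
\sqrt\mu\,\dist(p,\partial\Om)\le2.14 .
\end{equation}
Then $\Om$ is a rectangle, and $u(z)=\pm M\cos\bigl(\sqrt\mu\,\langle z-p,e\rangle\bigr)$, where the unit vector $e$ is parallel to a side of length $m\pi/\sqrt\mu$ for an integer $m\ge2$. Hence $\mu\ge4\mu_2(\Om)$.
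\end{theorem}

Let $d_*$ be the supremum of the constants that can replace $2.14$ in \eqref{eq:threshold}. The eigenfunction $\cos x+\cos y$ on $(-\pi,\pi)^2$ shows that $d_*\le\pi$, and it is natural to expect equality. This expectation is false, even if one only asks that $\Om$ be a rectangle.

\begin{theorem}\label{thm:counter}
There are a bounded convex domain $\Om\subset\R^2$, not a rectangle, and a Neumann eigenfunction $u$ on $\Om$ with eigenvalue $\mu>0$, such that every maximum point $p$ of $|u|$ on $\cl\Om$ satisfies
\[
0<\sqrt\mu\,\dist(p,\partial\Om)<2.78 .
\]
\end{theorem}

Thus
\[
2.14\le d_*<2.78,
\]
whereas the bounds of \cite{DJY} were $1.81<d_*<3.84$. We do not determine $d_*$. Example \ref{ex:3d} shows that the phenomenon is planar: in $\R^3$, an isolated maximum-modulus point can be arbitrarily close to the boundary.

By Theorem \ref{thm:rigidity}, the inradius condition $\mu r_\Om^2\le\pi^2/3$ of \cite[Theorem 1.3]{DJY} can be relaxed to $\mu r_\Om^2\le2.14^2=4.5796$. The relaxed condition always holds for $\mu_3$. This gives the following result, which was known for triangles and for sufficiently elongated domains \cite[Theorem 1.4 and Corollary 2]{DJY}.

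\begin{theorem}\label{thm:third}
Let $u$ be a third Neumann eigenfunction on a bounded convex domain $\Om\subset\R^2$. Then
\[
|u(z)|<\max_{\partial\Om}|u|\qquad\text{for every }z\in\Om,
\]
unless, after a rigid motion, $\Om=(0,W)\times(0,L)$ with $L\ge2W$ and $u$ is a multiple of $\cos(2\pi y/L)$.
\end{theorem}

We take from \cite{DJY} the gradient estimate, the idea of comparing $u$ with a plane wave by means of the inscribed disk at $p$, and the recognition of the rectangle. Normalize so that $\mu=1$, $u(p)=M=1$, $p=(d,0)$, and the origin is a nearest boundary point. Put $v=\cos y-u$. The argument of \cite{DJY} works with $v^+$ in the region $x<d$, and it stops when the first eigenvalue of a certain rectangle reaches $1$. We pass this value in three steps.

First, we use both sides of $p$. Since $v$ and $\nabla v$ vanish at $p$, the function $v$ is orthogonal to all affine functions on disks centered at $p$. We choose an affine weight that favors the side facing the nearest boundary point.

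Second, the gradient estimate implies that $v/\sin y$ is nonincreasing in $y\in(0,\pi)$. This lets us compare the disk integral with one Fourier mode in $y$, which satisfies an ordinary differential inequality in $x$. The result is an inequality between a nonnegative interior term and the contributions of the boundary arcs.

Third, we show that each arc contributes with the correct sign. The truncation $v^+$ is no longer available, so we use the gradient estimate along the arcs, together with their convexity. It follows that $u=\cos y$.

Section \ref{sec:aux} recalls the results we need from \cite{DJY} and constructs the auxiliary functions. Section \ref{sec:comparison} contains the comparison argument. In Section \ref{sec:main} we prove the three theorems and give the three-dimensional example.

\section{Gradient estimate and auxiliary functions}\label{sec:aux}

\subsection{Known results}

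We use the following two statements. The first is a gradient estimate of Li--Yau type \cite{LY}, valid without boundary smoothness.

\begin{proposition}[{\cite[Proposition 2.3 and Theorem 1.1]{DJY}}]\label{prop:known}
Let $u$ be a Neumann eigenfunction with eigenvalue $\mu>0$ on a bounded convex planar domain $\Om$.
\begin{enumerate}
\item[(a)] The function $u$ is Lipschitz on $\cl\Om$. With $M=\max_{\cl\Om}|u|$, one has $|\nabla u|^2+\mu u^2\le\mu M^2$ in $\Om$, and $\arccos(u/M)$ is $\sqrt\mu$-Lipschitz on $\cl\Om$.
\item[(b)] Theorem \ref{thm:rigidity} holds with $\pi/\sqrt3$ in place of $2.14$.
\end{enumerate}
\end{proposition}

In the rest of this section and in Section \ref{sec:comparison},
\[
c=\frac\pi2,\qquad c<d\le2.14 .
\]

\subsection{The profile in the variable $y$}

Write $1-y\cot y=\sum_{i\ge1}\alpha_iy^{2i}$, where $\alpha_i>0$ and $\alpha_1=1/3$. Since $\tan z=\cot z-2\cot2z$,
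\begin{equation}\label{eq:series}
y\cot y+\eta y\tan\eta y=1-\sum_{i\ge1}\alpha_i\bigl(1-(4^i-1)\eta^{2i}\bigr)y^{2i}\qquad(0<y<\pi).
\end{equation}
For $0\le\eta\le1/2$, every coefficient in the sum is positive.

\begin{lemma}\label{lem:eta}
There is a unique $\eta\in(0,0.45)$ with $\eta\tan\eta d=-\cot d$. The number $\omega=\sqrt{1-\eta^2}$ satisfies $c<\omega d<1.9133$.
\end{lemma}

\begin{proof}
We have
\[
0.448\tan(0.448\cdot2.14)<0.639<-\cot2.14<0.640<0.45\tan(0.45\cdot2.14).
\]
For $\eta=0.45$, the function \eqref{eq:series} is decreasing and is positive at $2.14$, hence at $d$. For $\eta=0$ it is negative at $d$. Monotonicity in $\eta$ gives existence and uniqueness.

Put $\theta=\eta d$, so that $\theta\tan\theta=-d\cot d$. Differentiation in $d$ gives
\[
\theta\theta'=d\,\frac{\theta(1+\eta^2\tan^2\theta)+\eta^2\tan\theta}{\theta\sec^2\theta+\tan\theta}<d .
\]
Thus $\omega d=\sqrt{d^2-\theta^2}$ increases with $d$. It tends to $c$ as $d\downarrow c$. At $d=2.14$ we have $\eta>0.448$, so $\omega d<1.9133$.
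\end{proof}

For $0<y\le d$ define
\[
h=\cos\eta y,\qquad\Theta=\cot y+\eta\tan\eta y,\qquad\psi=h\cos y-h'\sin y=h\,\Theta\sin y .
\]
Then
\begin{equation}\label{eq:psi}
\psi(0)=1,\qquad\psi(d)=0,\qquad\psi'=-\omega^2h\sin y,\qquad0\le\psi\le h .
\end{equation}
The last inequality follows from $h-\psi=h\sin y\,(\tan\frac y2-\eta\tan\eta y)$.

\begin{lemma}\label{lem:profile}
Put $A=y\Theta$ and $C=(\omega^2y-\Theta)^+\sin y$. Then, for $0<y<d$,
\begin{equation}\label{eq:profile}
A+\frac{C^2}4+\frac{y^2A^2}{16(d^2-y^2)}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:series}, the function $m=(1-A)/y^2$ increases from $\frac13-\eta^2$ to $d^{-2}$. Hence $0.13\le m\le0.41$ and $\omega^2\le\frac23+m$.

Also by \eqref{eq:series}, $A$ is a concave function of $y^2$. Since $\Theta(d)=0$ and $\Theta'(d)=-\omega^2$, the tangent line at $d^2$ gives $A\le\omega^2(d^2-y^2)/2$. As $0\le A\le1$, the third term of \eqref{eq:profile} is at most $\omega^2y^2/32$. It is therefore enough to prove
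\[
(C/y)^2\le4m-\tfrac18\bigl(\tfrac23+m\bigr).
\]
Using $y^{-2}\ge\frac34-\frac y4$ and $y\sin y\le1.82$, we obtain
\[
C/y=(\omega^2+m-y^{-2})^+\sin y\le\bigl(2m-\tfrac1{12}+\tfrac y4\bigr)\sin y\le2m+0.372 .
\]
The inequality $(2m+0.372)^2\le\frac{31}8m-\frac1{12}$ holds at $m=0.13$ and at $m=0.41$. By convexity it holds between these values.
\end{proof}

\subsection{The weight in the variable $x$}

Let $p=(d,0)$ and $\ell=c/\omega$. By Lemma \ref{lem:eta}, $\ell<d$. For $|t|\le c$ put
\[
Z(t)=\frac{\sqrt{c^2-t^2}}\omega,\qquad w(t)=1-\cos Z(t),
\]
and define
\begin{equation}\label{eq:beta}
I_0=\int_0^cw\cos t\dd t,\qquad I_1=\int_0^cw\,t\sin t\dd t,\qquad\beta=\frac{cI_0}{I_1}\tan(\omega d-c).
\end{equation}
The function $w$ is even and decreases on $[0,c]$. Up to a constant factor, $w/(c^2-t^2)$ equals $(\sin z/z)^2$ with $z=Z/2$. Since $z\cot z-1\le-z^2/3$, its logarithmic derivative with respect to $t^2$ is at least $1/(12\omega^2)\ge1/12$. Consequently
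\begin{equation}\label{eq:w}
\frac{w(t)}{(c^2-t^2)(12+t^2)}\ \text{ increases on }[0,c),\qquad w(t)\ge w(0)\Bigl(1-\frac{t^2}{c^2}\Bigr).
\end{equation}

The affine weight and its sine moment are
\[
\sigma(x,y)=\bigl(\ell-\beta(x-d)\bigr)\mathbf 1_{B(p,\ell)}(x,y),\qquad n(x)=\int_0^\infty\sigma(x,y)\sin y\dd y .
\]
With $t=\omega(x-d)$, we have $n=\omega^{-1}(c-\beta t)w(t)$ for $|t|\le c$, and $n=0$ otherwise. For $0\le y\le d$ set
\[
R(x,y)=n(x)\psi(y)-\int_y^\infty\sigma(x,y')\sin y'\dd y' .
\]

\begin{lemma}\label{lem:R}
We have $0<\beta<1$ and $0\le R\le\mathrm{const}\cdot y^2$. Moreover, $R>0$ when $|t|<c$ and $Z(t)<y<d$.
\end{lemma}

\begin{proof}
The ratio $I_1/I_0$ is the mean of the increasing function $t\tan t$ with respect to $w\cos t\dd t$. By \eqref{eq:w} and Chebyshev's integral inequality, this mean does not increase when $w$ is replaced by $(c^2-t^2)(12+t^2)$. Evaluating the two resulting integrals gives
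\[
\frac{I_1}{cI_0}\ge\frac{30c^2-2c^4-48}{10c^3}>0.357>\tan0.3426 .
\]
Since $0<\omega d-c<0.3426$, we obtain $0<\beta<1$.

For $|t|<c$,
\[
R=\omega^{-1}(c-\beta t)\bigl((1-\cos Z)\psi-(\cos y-\cos Z)^+\bigr).
\]
This is positive for $Z<y<d$. By \eqref{eq:psi}, $\psi\ge1-\omega^2(1-\cos y)$. Furthermore,
\[
\omega^2(1-\cos Z)\le2\omega^2\sin^2\frac\pi{4\omega}\le1,
\]
because $\omega\sin(\pi/4\omega)$ increases with $\omega$. Hence $(1-\cos Z)\psi\ge\cos y-\cos Z$, and $R\ge0$. Finally, $R(x,0)=0$ and $|R_y|\le\mathrm{const}\cdot y$.
\end{proof}

For $x\ge0$ define
\[
a(x)=\frac1\omega\int_x^\infty n(x')\sin\bigl(\omega(x'-x)\bigr)\dd x',\qquad b=-a' .
\]
Then $a\in C^2$, $a''+\omega^2a=n$, and $a=0$ on $[d+\ell,\infty)$. For $0\le x<d$ put
\[
\Lambda(x)=\omega^2\,\frac{x(2d-x)}{2(d-x)} .
\]

\begin{lemma}\label{lem:a}
We have $b(0)=0$, and $a>0$, $b\ge0$ on $[0,d+\ell)$. On $[0,d)$,
\begin{equation}\label{eq:a}
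b\le\Lambda a,\qquad(\Lambda a)'\ge\omega^2a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, $b(0)=2\omega^{-2}(cI_0\cos\omega d+\beta I_1\sin\omega d)=0$. For $x=d-s/\omega$ with $-c<s\le c$,
\[
\omega^3a=\int_{-s}^c(c-\beta t)w\sin(t+s)\dd t,\qquad\omega^2b=\int_{-s}^c(c-\beta t)w\cos(t+s)\dd t .
\]
The first integrand is positive. The second is negative only when $s>0$ and $t>c-s$. In that case $t^*=2(c-s)-t$ lies in $(-s,c-s)$ and satisfies $|t^*|\le t$ and $\cos(t^*+s)=-\cos(t+s)$. The contribution of $t^*$ thus outweighs that of $t$, and $b\ge0$. On $[0,d-\ell]$ we have $a=a(0)\cos\omega x$ with $\omega x<c$. Hence $a>0$ and $b\ge0$ there as well.

We claim that
\begin{equation}\label{eq:tangent}
f:=a-(d-x)b\ge0\qquad\text{on }[0,d].
\end{equation}
On $[0,d-\ell]$ we have $f'=(d-x)a''\le0$, so it suffices to consider $0\le s\le c$. Put $\theta_1(s)=\sin s-s\cos s$ and $\theta_2(s)=\cos s+s\sin s$. Then $0\le\theta_1(s)\le s^3/3$, $\theta_2(s)=c\sin s+\theta_1(c-s)$, and
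\[
\omega^3f=\int_{-s}^c(c-\beta t)\,w(t)\bigl(\theta_1(s)\cos t+\theta_2(s)\sin t\bigr)\dd t .
\]
Since $\beta\le1$, the integral over $(-s,s)$ is at least
\[
2\int_0^sw(t)\bigl(c\,\theta_1(s)\cos t-\theta_2(s)\,t\sin t\bigr)\dd t .
\]
Both factors decrease in $t$, and the second has integral $-\theta_1(s)\theta_1(c-s)\le0$. By Chebyshev's inequality, this part is at least $-\frac23w(0)\theta_1(s)(c-s)^3$.

On $(s,c)$ we use $c-\beta t\ge c-t$, the bound $w\ge w(0)(c-t)(c+s)/c^2$ from \eqref{eq:w}, and $\theta_1(s)\cos t+\theta_2(s)\sin t\ge c\sin^2s$. This part is therefore at least $\frac13w(0)(1+s/c)(c-s)^3\sin^2s$.

Now $1-s\cot s\le s^2/c^2$ by \eqref{eq:series}, and $s/c\le\sin s$. Hence
\[
2\theta_1(s)=2(1-s\cot s)\sin s\le\frac{2s}c\sin^2s\le\Bigl(1+\frac sc\Bigr)\sin^2s,
\]
which proves \eqref{eq:tangent}.

Let $\lambda=b/a$. By \eqref{eq:tangent}, $0\le\lambda\le1/(d-x)$, so
\[
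\lambda'=\omega^2+\lambda^2-\frac na\le\omega^2+\frac\lambda{d-x} .
\]
On the other hand, $\Lambda'=\omega^2+\Lambda/(d-x)$ and $\Lambda(0)=\lambda(0)=0$. Thus $\lambda\le\Lambda$, and $(\Lambda a)'=a(\Lambda'-\Lambda\lambda)\ge\omega^2a$.
\end{proof}

\section{From a maximum point to a plane wave}\label{sec:comparison}

\subsection{Boundary arcs and notation}

In this section $u$ is a Neumann eigenfunction with
\begin{equation}\label{eq:normal}
\mu=1,\qquad u(p)=\max_{\cl\Om}|u|=1,\qquad p=(d,0),\qquad B(p,d)\subset\Om\subset\{x>0\}.
\end{equation}
For $|y|<d$, the horizontal section of $\Om$ is an interval $(k(y),K(y))$. The function $k$ is convex, $K$ is concave, and
\[
0\le k\le d-\sqrt{d^2-y^2},\qquad K\ge d+\sqrt{d^2-y^2}.
\]
In particular, $k'\ge0$ on $(0,d)$ and $k'(y)=O(y)$ as $y\downarrow0$. Since $K(0)\ge2d>d+\ell$, the function $K$ is strictly decreasing on the part of $(0,d)$ where $K<d+\ell$. Both $k'$ and $K'$ are integrable on $(0,d)$. We call the graphs $x=k(y)$ and $x=K(y)$, $0<y<d$, the left and right arcs.

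\begin{lemma}\label{lem:geometry}
For almost every $y\in(0,d)$,
\[
\Lambda(k)\le\omega^2yk',\qquad\Lambda(k)\le\frac{\omega^2y^2}{2\sqrt{d^2-y^2}} .
\]
\end{lemma}

\begin{proof}
The tangent line to the left arc does not meet $B(p,d)$, so $d-k+yk'\ge d\sqrt{1+k'^2}$. Squaring and using $y<d$ gives $2(d-k)yk'\ge k(2d-k)$, which is the first inequality. The second follows from $(d-k)^2\ge d^2-y^2$.
\end{proof}

Let $\Om^+=\Om\cap\{0<y<d\}$, and define
\begin{gather*}
v=\cos y-u,\qquad G=\frac v{\sin y},\qquad Q=v\cos y-v_y\sin y=1-u\cos y+u_y\sin y,\\
\kappa=\frac{1-u\cos y}{\sin^2y},\qquad\tau=\frac{\sqrt{1-u^2}}{\sin y}.
\end{gather*}
Proposition \ref{prop:known}(a) gives $u^2+u_y^2\le1$. Therefore
\begin{equation}\label{eq:Q}
Q\ge0,\qquad Q=0\ \Longrightarrow\ u=\cos y .
\end{equation}
Direct calculation gives $G_y=-Q/\sin^2y$ and
\begin{equation}\label{eq:kappa}
2\kappa=1+\tau^2+G^2,\qquad\kappa^2=\tau^2+\frac{G^2}{\sin^2y}.
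\end{equation}
Let $X$ stand for $k$ on the left arc and for $K$ on the right arc. A dot denotes $\mathrm d/\mathrm dy$ along an arc. Since $\arccos u$ is $1$-Lipschitz on $\cl\Om$, almost everywhere on each arc
\begin{equation}\label{eq:Gdot}
\dot G=-\kappa-\frac{\dot u}{\sin y},\qquad\frac{|\dot u|}{\sin y}\le\tau\sqrt{1+X'^2}.
\end{equation}
Finally, set
\[
\Psi=a(x)\psi(y),\qquad\Phi=-\Psi_x=b\psi,\qquad P=-\Psi_y=\omega^2ah\sin y .
\]
These three functions are nonnegative. Along an arc,
\begin{equation}\label{eq:Phidot}
\dot\Phi=(\omega^2a-n)\psi X'-\omega^2bh\sin y .
\end{equation}

\subsection{The comparison argument}

The contributions of the left and right arcs are
\[
\mathcal I_L=\int_0^d\bigl(-G\dot\Phi+\kappa Pk'\bigr)\dd y,\qquad\mathcal I_R=\int_0^d\bigl(G\dot\Phi-\kappa PK'\bigr)\dd y .
\]
Both converge absolutely. Near $y=0$, the first integrand is bounded because $k'=O(y)$ and $b(0)=0$, and the second vanishes.

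\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:main}
\int_{\Om^+}\sigma v\ge\omega^2\int_0^{d+\ell}a(x)v_y(x,0)\dd x+\int_{\Om^+}\frac{RQ}{\sin^2y}+\mathcal I_L+\mathcal I_R .
\end{equation}
\end{lemma}

\begin{proof}
Write $[F]$ for the value of $F$ on the right arc minus its value on the left arc. Put
\[
U(y)=\int_k^Kav\dd x,\qquad V(y)=\int_k^Kav_y\dd x .
\]
These functions are continuous on $(-d,d)$, and $U'=V+[avX']$. Testing \eqref{eq:weak} with $a(x)\zeta(y)$, where $\zeta\in C_c^\infty(-d,d)$, gives
\[
\Bigl(\int_k^Kau_y\dd x\Bigr)'=[a'u]-\int_k^K(a''+a)u\dd x .
\]
The function $\cos y$ satisfies the same identity with the additional term $-[aX']\sin y$ on the right. Subtracting and using $a''+a=n+\eta^2a$, we find
\[
V'=-[bv]-\eta^2U-\int_k^Knv\dd x-[aX']\sin y .
\]
Hence $E=hV-h'U$ is locally absolutely continuous, and
\[
E'=-h\int_k^Knv\dd x-\bigl[hbv+aX'(h\sin y+h'v)\bigr].
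\]
Moreover,
\[
E\sin y=\psi U-h\int_k^KaQ\dd x\le\psi U,
\]
so $\limsup_{y\uparrow d}E\le0$. Integration over $(0,d)$ yields
\begin{equation}\label{eq:horizontal}
\int_{\Om^+}hnv\ge E(0)-\int_0^d\bigl[hbv+aX'(h\sin y+h'v)\bigr]\dd y .
\end{equation}
Here $E(0)=\int av_y(x,0)\dd x$.

For $|x-d|<\ell$, the vertical section of $\Om^+$ is an interval $(0,\bar y(x))$ containing the corresponding section of the half-disk of radius $\ell$. Thus $R(x,\bar y)=n\psi(\bar y)$. Since $R_y=(\sigma-\omega^2nh)\sin y$ and $R=O(y^2)$, integration by parts gives
\[
\int_0^{\bar y}(\sigma-\omega^2nh)v\dd y=\int_0^{\bar y}GR_y\dd y=n\psi(\bar y)G(x,\bar y)+\int_0^{\bar y}\frac{RQ}{\sin^2y}\dd y .
\]
The first term on the right vanishes if $\bar y=d$. Otherwise $(x,\bar y)$ lies on one of the arcs. Integrating in $x$ and substituting $x=X(y)$, we obtain
\begin{equation}\label{eq:vertical}
\int_{\Om^+}\sigma v=\omega^2\int_{\Om^+}hnv+\int_{\Om^+}\frac{RQ}{\sin^2y}-\int_0^d[n\psi GX']\dd y .
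\end{equation}
By \eqref{eq:Phidot} and the identities $h'v+\psi G=hG\cos y$ and $\sin y+G\cos y=\kappa\sin y$,
\[
\omega^2hbv+\omega^2aX'(h\sin y+h'v)+n\psi GX'=-G\dot\Phi+\kappa PX' .
\]
Inserting \eqref{eq:horizontal} into \eqref{eq:vertical} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:right}
We have $\mathcal I_R\ge0$.
\end{lemma}

\begin{proof}
The integrand vanishes where $K\ge d+\ell$. The rest of $(0,d)$, if nonempty, is an interval $(y_1,d)$ with $y_1>0$ and $K(y_1)=d+\ell$. On it, $m=-K'$ is positive and nondecreasing. Both $\Phi$ and $\Psi$ vanish at its endpoints. Integrate by parts, and use \eqref{eq:Gdot} and $2\kappa\ge1+\tau^2$:
\begin{align*}
\mathcal I_R&\ge\int_{y_1}^d\Bigl(\kappa(\Phi+Pm)-\tau\Phi\sqrt{1+m^2}\Bigr)\dd y\\
&\ge\frac12\int_{y_1}^d\Bigl(Pm-m^2\Phi+\Phi\bigl(\tau-\sqrt{1+m^2}\bigr)^2\Bigr)\dd y
\ge-\frac12\int_{y_1}^dm\dot\Psi\dd y .
\end{align*}
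The last step uses $\dot\Psi=m\Phi-P$. As $y\uparrow d$, we have $\Psi=O(d-y)$ and $(d-y)m(y)\le\int_y^dm\to0$. Hence the last expression equals the Stieltjes integral $\frac12\int\Psi\dd m$, which is nonnegative.
\end{proof}

\begin{lemma}\label{lem:left}
We have $\mathcal I_L\ge0$.
\end{lemma}

\begin{proof}
On the left arc, split $\Phi=\Phi_1+\Phi_2$ with $\Phi_1=\frac12\Lambda\Psi$. Note that $\omega^2\Psi=\Theta P$. By Lemma \ref{lem:a}, $|\Phi_2|\le\frac12\Lambda\Psi$ and $\dot\Phi_1\ge\frac12(\omega^2\Psi k'-\Lambda P)$. With $A$ and $C$ as in Lemma \ref{lem:profile}, Lemma \ref{lem:geometry} now gives
\begin{equation}\label{eq:split}
|\Phi_2|\le\frac A2\,Pk',\qquad|\Phi_2|\le\frac{yA}{4\sqrt{d^2-y^2}}\,P,\qquad\dot\Phi_1\sin y\ge-\frac C2\,Pk' .
\end{equation}
Let $G^-=\max\{-G,0\}$. We claim that, almost everywhere on $(0,d)$,
\begin{equation}\label{eq:pointwise}
-G\dot\Phi+\kappa Pk'\ge\frac{\mathrm d}{\mathrm dy}(G^-\Phi_2).
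\end{equation}

On $\{G\ge0\}$ the right side vanishes almost everywhere. By \eqref{eq:Phidot} and $\psi\le h$, we have $\dot\Phi\le Pk'/\sin y$. By \eqref{eq:kappa}, $G\le\kappa\sin y$. Thus \eqref{eq:pointwise} holds on this set.

On $\{G<0\}$, the left side minus the right side equals $|G|\dot\Phi_1+\Phi_2\dot G+\kappa Pk'$. By \eqref{eq:Gdot} and \eqref{eq:split}, this is at least
\[
Pk'\left(\kappa\Bigl(1-\frac A2\Bigr)-\frac{|G|}{\sin y}\,\frac C2-\tau\sqrt{\frac{A^2}4+\frac{y^2A^2}{16(d^2-y^2)}}\right).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:kappa}, the expression in parentheses is nonnegative provided that
\[
\frac{C^2}4+\frac{A^2}4+\frac{y^2A^2}{16(d^2-y^2)}\le\Bigl(1-\frac A2\Bigr)^2 .
\]
This is exactly \eqref{eq:profile}, and \eqref{eq:pointwise} follows.

The function $G^-\Phi_2$ is locally Lipschitz on $(0,d)$. By the second bound in Lemma \ref{lem:geometry}, it is $O(y)$ near $0$ and $O(\sqrt{d-y})$ near $d$. Integrating \eqref{eq:pointwise} completes the proof.
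\end{proof}

\begin{proposition}\label{prop:wave}
If \eqref{eq:normal} holds with $\pi/2<d\le2.14$, then $u=\cos y$ in $\Om$.
\end{proposition}

\begin{proof}
The function $v$ solves $\Delta v+v=0$ in $B(p,d)$, and $v(p)=0$, $\nabla v(p)=0$. Its Fourier--Bessel expansion about $p$ therefore has no angular modes of order $0$ or $1$. Since $\sigma$ has no other modes, $\int_\Om\sigma v=0$.

Apply Lemmas \ref{lem:identity}--\ref{lem:left} to $u$, and also to $u(x,-y)$ on the reflected domain. Add the two inequalities \eqref{eq:main}. The left sides sum to zero, the integrals over $y=0$ cancel, and every remaining term is nonnegative. Hence $RQ=0$ in $\Om^+$. By Lemma \ref{lem:R} and \eqref{eq:Q}, $u=\cos y$ on a nonempty open subset of $B(p,d)$. Analyticity extends this equality to $\Om$.
\end{proof}

\section{Rigidity, counterexamples and the main results}\label{sec:main}

\subsection{Rigidity and third eigenfunctions}

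\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
After a dilation and multiplication of $u$ by a constant, $\mu=1$ and $u(p)=M=1$. Let $d=\dist(p,\partial\Om)$. If $d\le\pi/2$, Proposition \ref{prop:known}(b) applies. Otherwise, move a nearest boundary point to the origin and $p$ to $(d,0)$. A supporting line at the origin is tangent to $B(p,d)$, so \eqref{eq:normal} holds. Proposition \ref{prop:wave} gives $u=\cos y$.

Now $(1,0)$ is an interior maximum-modulus point at distance $1<\pi/\sqrt3$ from the boundary. Proposition \ref{prop:known}(b), applied at this point, gives all the conclusions, with $e=(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
We first show that
\begin{equation}\label{eq:mu3}
\mu_3(\Om)\,r_\Om^2<4.57,
\end{equation}
using trial functions of Weinberger's type \cite{Wei}. Assume that $r_\Om=1$, and take polar coordinates $(r,\vartheta)$ about the center of an inscribed disk. Let $\chi(r)=r(3-r^2)/2$ for $r\le1$, and $\chi(r)=1$ for $r\ge1$. Put $\nu=4.57$. By the min--max principle, it suffices to show that $\int_\Om(|\nabla f|^2-\nu f^2)$ is negative definite on the span of $1$, $\chi\cos\vartheta$ and $\chi\sin\vartheta$.

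Constants cause no difficulty. After a rotation and a normalization, we may therefore take $f=\alpha+\chi\cos\vartheta$ with $\alpha\in\R$. The unit disk contributes at most
\[
\pi\int_0^1\Bigl(\chi'^2+\frac{\chi^2}{r^2}-\nu\chi^2\Bigr)r\dd r=\pi\Bigl(\frac76-\frac{11}{32}\nu\Bigr)<-1.26 .
\]
For $r>1$, the substitution $t=\cos\vartheta$ gives
\[
\int_0^{2\pi}\Bigl(\frac{\sin^2\vartheta}{r^2}-\nu(\alpha+\cos\vartheta)^2\Bigr)^+\dd\vartheta\le2\int_\R\bigl(r^{-2}-\nu(\alpha+t)^2\bigr)^+\dd t=\frac8{3\sqrt\nu\,r^3}.
\]
Hence the rest of $\Om$ contributes at most $8/(3\sqrt\nu)<1.25$. This proves \eqref{eq:mu3}.

Suppose that $|u|$ attains its maximum in $\Om$. Since $4.57<2.14^2$, Theorem \ref{thm:rigidity} applies. Together with the Neumann condition, it shows that, after a rigid motion, $\Om=(0,W)\times(0,L)$ and $u$ is a multiple of $\cos(m\pi y/L)$ with $m\ge2$. At most two eigenvalues are smaller than $\mu_3$. This forces $m=2$ and $\pi/W\ge2\pi/L$.
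\end{proof}

\subsection{The upper bound for the threshold}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We bend the horizontal sides of a long rectangle outwards. Let $W=(2N+\frac12)\pi$, where the integer $N$ will be large, and put
\[
F(x)=\frac{Wx^2}{W+2}-\frac{x^3}3+\frac{x^4}{4(W+2)},\qquad g=-\frac{F''}2,\qquad\alpha=\frac{2W-2}{W+2}.
\]
Then $F'(0)=F'(W)=0$, so $g$ has mean zero on $(0,W)$. Also,
\[
g'(0)=1,\qquad g'(W)=-\alpha,\qquad g''=-\frac3{W+2}.
\]
For small $\varepsilon>0$, the map $T_\varepsilon(x,y)=(x,(1+\varepsilon g(x))y)$ takes $\mathcal R=(0,W)\times(-\pi,\pi)$ onto a convex domain $\Om_\varepsilon$ that is not a rectangle.

\emph{First variation.} The eigenvalues of $\mathcal R$ are $(i\pi/W)^2+j^2/4$ with integers $i,j\ge0$. Since $W/\pi$ is rational but not an integer, the eigenvalue $1$ is simple, with eigenfunction $\cos y$.

Pulling \eqref{eq:weak} back by $T_\varepsilon$ gives a problem on $\mathcal R$ whose coefficients are smooth in $(x,y,\varepsilon)$. By even reflection and elliptic $L^p$ theory on a torus, the Neumann operator $-\Delta-1$ is Fredholm of index zero from $W^{1,4}(\mathcal R)$ to the dual of $W^{1,4/3}(\mathcal R)$. The implicit function theorem therefore gives eigenpairs $(\mu_\varepsilon,u_\varepsilon)$ on $\Om_\varepsilon$ with $\mu_\varepsilon=1+\varepsilon\mu'+O(\varepsilon^2)$ and
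\begin{equation}\label{eq:expansion}
u_\varepsilon\circ T_\varepsilon=\cos y+\varepsilon\bigl(\phi-g\,y\sin y\bigr)+O(\varepsilon^2)\qquad\text{in }W^{1,4}(\mathcal R)\subset C(\cl{\mathcal R}).
\end{equation}
Differentiating the weak equation in $\varepsilon$, as in Hadamard's formula, shows that for smooth $\varphi$
\[
\int_{\mathcal R}(\nabla\phi\cdot\nabla\varphi-\phi\varphi)=\mu'\int_{\mathcal R}\varphi\cos y-\pi\int_0^Wg(x)\bigl(\varphi(x,\pi)+\varphi(x,-\pi)\bigr)\dd x .
\]
The choice $\varphi=\cos y$ gives $\mu'=0$. The function $\phi$ is determined up to a multiple of $\cos y$ and is even in $y$. Write $\phi=\sum_{j\ge0}\phi_j(x)\cos jy$. Then
\[
\phi_0''+\phi_0=g,\qquad\phi_j''+(1-j^2)\phi_j=2(-1)^jg\quad(j\ge1),\qquad\phi_j'(0)=\phi_j'(W)=0 .
\]
After normalizing $u_\varepsilon$, and with $\gamma_j=\sqrt{j^2-1}$, the solutions are
\begin{gather*}
\phi_0=g-g''-\sin x-\alpha\cos x,\qquad\phi_1=F,\\
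\phi_j=-2(-1)^j\left(\frac g{\gamma_j^2}+\frac{g''}{\gamma_j^4}+\frac{\cosh\gamma_j(W-x)+\alpha\cosh\gamma_jx}{\gamma_j^3\sinh\gamma_jW}\right)\qquad(j\ge2).
\end{gather*}

Put $f_0(x)=\phi(x,0)-g(0)/2$ and $f_1(x)=-\phi(x,\pi)-g(0)/2$. By \eqref{eq:expansion}, as $\varepsilon\downarrow0$ the maximum points of $|u_\varepsilon\circ T_\varepsilon|$ can accumulate only at points $(x,0)$ with $f_0(x)=f_*$ and at points $(x,\pm\pi)$ with $f_1(x)=f_*$. Here $f_*$ is the maximum of $\max\{f_0,f_1\}$ on $[0,W]$. It therefore suffices to show that, for some $N$, the value $f_*$ is attained only by $f_0$, and only in $(0,2.78)$.

\emph{The limit $N\to\infty$.} We have $\sum_{j\ge2}2\gamma_j^{-2}=\frac32$ and $\sum_{j\ge2}2(-1)^j\gamma_j^{-2}=\frac12$. Hence $f_0$ and $f_1$ converge, locally uniformly on $[0,\infty)$, to
\begin{align*}
\bar f_0&=S-\sin x-2\cos x-\sum_{j\ge2}2(-1)^j\gamma_j^{-3}e^{-\gamma_jx},\\
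\bar f_1&=S+\sin x+2\cos x+\sum_{j\ge2}2\gamma_j^{-3}e^{-\gamma_jx},
\end{align*}
where $S=x/2+x^2-x^3/3$. Moreover, $f_0,f_1\le x/2+x^2-x^3/12+\mathrm{const}$ on $[0,W]$, with a constant independent of $N$. So the points where $f_*$ is attained stay bounded, and it is enough to prove the same assertion for $\bar f_0$ and $\bar f_1$.

The series in $\bar f_0$ and in its derivative are alternating with decreasing terms. This gives $\bar f_0(0)<0$, $\bar f_0(2.78)>3.46$, and
\[
\bar f_0'\le\tfrac12+2x-x^2-\cos x+2\sin x+\tfrac23e^{-\sqrt3x}.
\]
The right side decreases on $[2.78,\infty)$ and is less than $-0.01$ at $2.78$. Thus $\max\bar f_0>3.46$, and this maximum is attained only in $(0,2.78)$.

The function $H=S+\sin x+2\cos x$ is concave on $[0,\infty)$, since $H''=2(1-\cos x-x)-\sin x\le0$. From $H(1.2)<3.121$ and $-0.042<H'(1.2)<0$ we get $H<3.172$. Also, $H\le H(0.5)<2.7$ on $[0,0.5]$. Since $\sum_{j\ge2}2\gamma_j^{-3}<0.6$, we have $\bar f_1\le H+0.6e^{-\sqrt3x}$. Hence $\bar f_1<3.3$ on $[0,0.5]$ and $\bar f_1<3.43$ on $[0.5,\infty)$.

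The assertion follows for large $N$. Fix such an $N$, and then take $\varepsilon$ small.
\end{proof}

\begin{remark}
The function $\cos x+\cos y$ is a fifth eigenfunction of $(-\pi,\pi)^2$. It attains its maximum modulus at the center and is not a one-dimensional cosine. Thus the conclusion of Theorem \ref{thm:rigidity} holds without the distance condition for $\mu_2$ and $\mu_3$, by \eqref{eq:mu3}, and fails without it for $\mu_5$. We leave open the case of $\mu_4$, as well as the exact value of $d_*$.
\end{remark}

\begin{example}\label{ex:3d}
In $\R^3$, an isolated maximum-modulus point can lie at an arbitrarily small scaled distance from the boundary. On $(0,\pi)\times(-\pi,\pi)^2$, fix $0<t<1$ and put
\begin{gather*}
u_0=\tfrac12(\cos y\cos2z+\cos2y\cos z),\\
u=u_0-\varepsilon\Bigl(\bigl(\tfrac12+t^2\bigr)u_0-2t\cos x\cos2y+\tfrac12\cos2x\cos y\Bigr).
\end{gather*}
Then $u$ is a Neumann eigenfunction with eigenvalue $5$. We have $|u_0|=1$ only on the lines $y=z=0$ and $|y|=|z|=\pi$. On these lines,
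\[
u=1-\varepsilon(\cos x-t)^2\qquad\text{and}\qquad u=-1+\varepsilon(\cos x+t)^2,
\]
respectively. Along each line $u_y=u_z=0$, and for small $\varepsilon>0$ the Hessian of $|u|$ in $(y,z)$ is negative definite in a fixed neighborhood of the line. Hence $\max|u|=1$, and $(\arccos t,0,0)$ is an isolated maximum point. Its distance to the boundary is $\arccos t$, which tends to $0$ as $t\uparrow1$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AB} R. Atar and K. Burdzy, On Neumann eigenfunctions in lip domains, J. Amer. Math. Soc. 17 (2004), 243--265.
\bibitem{Ban} R. Ba\~nuelos, Hot spots on simply connected Lipschitz domains, arXiv:2611.41035.
\bibitem{BW} K. Burdzy and W. Werner, A counterexample to the ``hot spots'' conjecture, Ann. of Math. 149 (1999), 309--317.
\bibitem{dDP} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344.
\bibitem{DJY} H. Deng, X. Jiang and X. Yang, Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains, arXiv:2610.18546.
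\bibitem{DJYZ} H. Deng, X. Jiang, X. Yang and J. Zou, Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms, arXiv:2611.38451.
\bibitem{JN} D. Jerison and N. Nadirashvili, The ``hot spots'' conjecture for domains with two axes of symmetry, J. Amer. Math. Soc. 13 (2000), 741--772.
\bibitem{JM} C. Judge and S. Mondal, Euclidean triangles have no hot spots, Ann. of Math. 191 (2020), 167--211; erratum, 195 (2022).
\bibitem{LY} P. Li and S.-T. Yau, Estimates of eigenvalues of a compact Riemannian manifold, Proc. Sympos. Pure Math. 36 (1980), 205--239.
\bibitem{Li} Y. Li, Strict hot spots and absence of interior critical points on simply connected planar H\"older domains, arXiv:2611.29324.
\bibitem{OAI} OpenAI, Strict hot spots and absence of interior critical points on smooth simply connected planar domains, preprint, 24 September 2026.
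\bibitem{Rauch} J. Rauch, Five problems: an introduction to the qualitative theory of partial differential equations, Lecture Notes in Math. 446, Springer, 1975, 355--369.
\bibitem{Wei} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. 5 (1956), 633--636.
\end{thebibliography}

\end{document}
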